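\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\et}{{\rm \acute{e}t}}

\begin{document}

\title[Grothendieck's theorem for stratifications]
{Grothendieck's theorem for stratifications in characteristic $p>0$
holds in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary morphism of smooth projective varieties in
characteristic $p>0$ which is an isomorphism on \'etale fundamental groups.
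We prove that every stratified bundle on the source descends outside of a set
of Frobenius levels of density zero, and that it descends entirely unless one
of its constituents lies in codimension at least two in the closure of its
Frobenius orbit. An example shows that the underlying finiteness statement
fails in codimension two.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Mal\v{c}ev and Grothendieck (\cite{Mal40}, \cite{Gro70}), a
morphism of complex projective manifolds which identifies the \'etale
fundamental groups also identifies the categories of flat bundles. Esnault
asked in \cite[Question~3.2~(i)]{Esn13} whether the same holds for stratified
bundles over an algebraically closed field $k$ of characteristic $p>0$. If one
of the varieties is a point, this is Gieseker's conjecture \cite{Gie75}, proved
in \cite{EM10}. Esnault and Srinivas \cite{ES19}, and Sun \cite{Sun19}, showed
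that a morphism which is trivial on \'etale fundamental groups trivializes all
stratified bundles. Sun and Zhang \cite[Thm.~I]{SZ25} showed that the pull-back
functor is fully faithful if the morphism is surjective on \'etale fundamental
groups. What remains is essential surjectivity. It is proved in \cite{BKP25},
\cite[Thm.~II]{SZ25} and \cite{Lan25}, in increasing generality, for morphisms
which are \emph{surjective}.

In this article we make no assumption on the morphism $\pi:Y\to X$. Fix a
countable algebraically closed field $k_0\subset k$ over which $\pi$ is
defined. Let $\LL=(L_n)_{n\ge 0}$ be an irreducible stratified bundle on $Y$,
so $F^*L_{n+1}\cong L_n$. For $n$ large, $L_n$ defines a point $[L_n]$ of the
moduli space of stable bundles. As in \cite{EM10}, let $\sN(\LL)$ be the
intersection over $m$ of the Zariski closures of the sets
$\{[L_n],\ n\ge m\}$. It is defined over $k_0$ (Lemma~\ref{closure}). We call
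\[
c(\LL)=\dim \sN(\LL)-\max_n\ {\rm trdeg}_{k_0}\,k_0([L_n])
\]
the \emph{codimension} of $\LL$. Thus $c(\LL)=0$ means that the $[L_n]$ are
eventually generic points of $\sN(\LL)$ over $k_0$. We say that $\LL$ is of
\emph{Frobenius type} if there are a power $q=p^a$, an $\F_q$-scheme $T$ of
finite type, a vector bundle $\sE$ on $Y\times_k T_k$ and a point $t\in T(k)$
such that $L_{an}\cong \sE_{t^{1/q^n}}$ for $n$ large. This is the shape of
the stratified bundles coming from families fixed by Frobenius, such as the one
in \cite{Las01}, and from families of Drinfeld shtukas with fixed legs.

\begin{thm}\label{Mainthm}
Let $\pi:Y\to X$ be a morphism of smooth connected projective varieties over
$k$ such that $\pi_*:\pi_1^{\et}(Y)\to\pi_1^{\et}(X)$ is an isomorphism. Let
$\M=(E_n)_{n\ge0}$ be a stratified bundle on $Y$.
\begin{enumerate}
\item[(a)] There are vector bundles $G_n$ on $X$ with $\pi^*G_n\cong E_n$ for
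all $n$, such that for all $n$ outside of a set of Banach density zero, $G_n$
is semistable with numerically trivial Chern classes and
$F^*G_{n+1}\cong G_n$.
\item[(b)] If every irreducible subquotient of $\M$ has codimension $\le 1$ or
is of Frobenius type, then $\M\cong\pi^*\G$ for a stratified bundle $\G$
on $X$.
\end{enumerate}
\end{thm}

A set of natural numbers has Banach density zero if its proportion in an
interval tends to $0$ uniformly as the length of the interval grows. In terms
of group schemes, (b) says that the kernel of
$\pi_1^{\rm strat}(Y)\to\pi_1^{\rm strat}(X)$ acts trivially on all the
bundles in question. For a given orbit closure $\sN$, an irreducible bundle
which does not descend thus has its terms on a countable union of subvarieties
of codimension $\ge 2$ of $\sN$, and there is no such bundle if
$\dim\sN\le 1$.

We do not settle Esnault's question in full. The proof produces a constructible
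set $D$ of bundles on $Y$, containing no Frobenius periodic bundle, such that
$\M$ descends \emph{if and only if} $E_n\in D$ for only finitely many $n$
(Proposition~\ref{criterion}). One could hope that a stratified bundle never
visits such a set infinitely often. We prove this in codimension $\le 1$, and
we show that the bound is optimal.

\begin{thm}\label{example}
Assume $k\neq\bar\F_p$, and set $k_0=\bar\F_p$. There are a smooth projective
curve $Y$ and a constructible set $Z$ of stable bundles on $Y$, both defined
over $k_0$, and an irreducible stratified bundle $\LL=(L_n)$ of codimension
$2$, such that $Z$ contains no Frobenius periodic bundle, but contains $L_n$
for infinitely many $n$.
\end{thm}

This is not a counterexample to the question, as we do not realize $Z$ as the
set $D$ of a morphism. It shows that the absence of periodic points in $D$ does
not suffice to decide the remaining cases.

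Following \cite{EM10} and \cite{ES19}, we produce \'etale covers by means of
Hrushovski's theorem. The hypothesis of Theorem~\ref{Mainthm} has no reason to
survive specialization to $\bar\F_p$ when $\pi$ is not surjective. So we lift
the periodic points back to $k$, in the spirit of \cite{Fak03} and \cite{DM10},
and use the hypothesis only there. We combine this with the invariant measure
argument known from the dynamical Mordell--Lang problem (\cite{Gig14}, see also
\cite{BGT15}). The outcome, Proposition~\ref{rare}, yields both the existence
of the $G_n$ and their compatibility. It also handles extensions, see
Section~\ref{sec:gen}.

\section{Preliminaries on bundles and their moduli}\label{sec:prel}

All varieties are smooth, connected and projective over $k$. They are endowed
with a polarization and a base point defined over $k_0$. We denote by $F$ the
absolute Frobenius. We call a vector bundle \emph{stable} if it is
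$\mu$-stable with numerically trivial Chern classes, \emph{admissible} if it is
an iterated extension of stable bundles, and \emph{periodic} if it is
isomorphic to one of its iterated Frobenius pull-backs.

\begin{lemma}[\cite{Gie75}, 1.7, and \cite{EM10}, Prop.~2.3]\label{known}
Two stratified bundles $(E_n)$, $(E'_n)$ with $E_n\cong E'_n$ for all $n$ are
isomorphic. For $n$ large, $E_n$ is admissible, and it is stable if $(E_n)$ is
irreducible.
\end{lemma}

A periodic bundle is trivialized by a finite \'etale cover \cite{LS77}. The
\'etale trivializable bundles on $X$ form a category equivalent to the one of
continuous finite dimensional $k$-representations of $\pi_1^{\et}(X)$, where
$k$ is discrete. A saturated subsheaf of degree $0$ of a trivial bundle is
constant, as one sees on its Pl\"ucker coordinates. Thus the saturated
subsheaves of degree $0$ of an \'etale trivializable bundle correspond to the
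subrepresentations. We record the consequences.

\begin{lemma}\label{etale}
An \'etale trivializable bundle is admissible, and so are its Frobenius
pull-backs. If $\pi:Y\to X$ is an isomorphism on \'etale fundamental groups,
then $\pi^*$ is an equivalence on \'etale trivializable bundles, and is
bijective on their subbundles of degree $0$.
\end{lemma}

We use two moduli schemes, both of finite type and compatible with extension of
the ground field. The first one is the coarse moduli scheme $M(r,X)$ of stable
bundles of rank $r$, which universally corepresents the moduli functor
\cite[Thm.~4.1]{Lan04}. The second one is the fine moduli scheme $R(r,X)$ of
bundles of rank $r$ with a frame at the base point, which are Gieseker
semistable with numerically trivial Chern classes, and whose Jordan--H\"older
factors are locally free at the base point (\cite[Thm.~2.3]{Sun19}, in the form
stated in \cite[\S 1.2]{Lan25}). A framed admissible bundle is a point of
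$R(r,X)$.

Let $P$ be a finite product of such schemes, possibly for different varieties.
Let $P^0\subset P$ be the open subscheme on which the Frobenius pull-back is
again a point of $P$. The map $E\mapsto F^*E$ is a $k$-morphism
\[
\Phi:P^0\longrightarrow P,
\]
defined over $k_0$. Indeed it is the composite of the relative Frobenius of
$P^0$, which sends a bundle on $X$ to its twist on $X^{(p)}$, with the morphism
induced by the pull-back along $X\to X^{(p)}$. In particular
\begin{equation}\label{zero}
d\Phi=0 .
\end{equation}
If $(E_n)$ is a stratified bundle, a frame of $E_0$ determines compatible
frames of all the $E_n$, since $k$ is perfect. For $n$ large one obtains points
$z_n$ of $R(r,X)$ with $\Phi(z_{n+1})=z_n$, and similarly of $M(r,X)$ in the
irreducible case.

Given families $\sE,\sE_1,\ldots,\sE_s$ of bundles over a scheme $T$ of finite
type, the set of $t\in T$ such that $\sE_t$ has a filtration with successive
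quotients isomorphic to $\sE_{1,t},\ldots,\sE_{s,t}$ is constructible. Indeed
it is the image of a scheme of finite type, built from Quot and Isom schemes.
The case $s=1$ is the condition of being isomorphic. Moreover $P$ is the image
of a scheme of finite type which carries the corresponding families. By
Chevalley's theorem, a subset of $P$ defined from such conditions by boolean
operations and by quantifiers over admissible bundles of given rank is
constructible. It is defined over $k_0$ if the families are. This applies to
all the subsets defined below.

\section{Constructible sets without periodic points}

We keep the notation $\Phi:P^0\to P$. A point of the scheme $P$, closed or not,
is \emph{periodic} if some iterate of $\Phi$ is defined at this point and fixes
it.

We use Hrushovski's theorem in the following form (\cite[Cor.~1.2]{Hru04},
\cite[Thm.~0.1]{Var14}). Let $U$ be a geometrically irreducible variety over
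$\F_q$, let $U_1\subset U$ be a dense open, and let $\Psi:U_1\to U$ be a
dominant $\F_q$-morphism. Then there are $u\in U_1(\bar\F_q)$ and $n\ge1$ with
$\Psi(u)={\rm Fr}_q^n(u)$. Such a point is periodic under $\Psi$, since
$\Psi^j(u)={\rm Fr}_q^{nj}(u)\in U_1$ for all $j$.

\begin{lemma}\label{periodic}
A constructible set $Z\subset P$ which contains a periodic point contains a
periodic closed point.
\end{lemma}

\begin{proof}
Let $\xi\in Z$ be fixed by $\Psi=\Phi^a$. Choose smooth dense affine opens
$U_1\subset U$ of the reduced closure of $\xi$, contained in $Z$, such that
$\Psi$ induces a dominant morphism $U_1\to U$. Its differential vanishes by
\eqref{zero}. Spread it out to $\Psi_S:U_{1,S}\to U_S$, where $S$ is the
spectrum of a finitely generated subring of $k$. We may assume that $U_S\to S$
is smooth with geometrically irreducible fibers, that $\Psi_S$ is dominant on
all fibers, and that its relative differential vanishes.

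By Hrushovski's theorem applied to a closed fiber, the fixed point scheme of
$\Psi_S^m$, inside of the domain of definition of $\Psi_S^m$, is not empty for
some $m\geq 1$. As ${\rm id}-d\Psi_S^m={\rm id}$, this scheme is \'etale over
$S$. So it dominates $S$, and has a point above ${\rm Spec}(k)\to S$.
\end{proof}

By a \emph{segment} of length $\ell$ we mean a sequence
$z,\Phi(z),\ldots,\Phi^{\ell-1}(z)$ of closed points of $P$.

\begin{prop}\label{rare}
Let $Z\subset P$ be a constructible set without periodic closed points, and let
$\epsilon>0$. For $\ell$ large enough, any segment of length $\ell$ has less
than $\epsilon\ell$ terms in $Z$.
\end{prop}

\begin{proof}
Otherwise choose segments of length tending to infinity with a proportion
$\geq\epsilon$ of terms in $Z$. For $A\subset P$ constructible, let $\mu(A)$ be
the limit, along a fixed non-principal ultrafilter, of the proportion of terms
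lying in $A$. Then $\mu$ is finitely additive, and
\[
\mu(P^0)=\mu(P)=1,\qquad \mu(\Phi^{-1}A)=\mu(A),\qquad \mu(Z)\ge\epsilon .
\]
For a point $\xi\in P$, let $m(\xi)$ be the infimum of the $\mu(A)$ over the
constructible sets $A\ni\xi$. Finitely many distinct points lie in pairwise
disjoint constructible sets, so $\sum_{\xi\in A}m(\xi)\le\mu(A)$. Thus $m$
vanishes outside of $P^0$, has total sum $\le1$, and satisfies
\begin{equation}\label{mass}
\sum_{\Phi(\xi)=\eta}m(\xi)\le m(\eta)\qquad\text{for all }\eta\in P.
\end{equation}

Let $N$ be minimal among the closed sets with $\mu(N\cap Z)>0$. It is
irreducible, and its generic point $\xi$ lies in $Z$. A constructible set
containing $\xi$ contains a dense open of $N$, so
$m(\xi)\ge\mu(N\cap Z)>0$ by minimality. By \eqref{mass}, all the $\Phi^j(\xi)$
are defined, and $m$ does not decrease along this orbit. So the orbit is
finite, and ends in a cycle on which $m$ is constant. If $\xi$ were not on the
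cycle, the point $\eta$ at which the orbit enters it would have a preimage of
mass $m(\eta)$ on the cycle, and another preimage of positive mass. This
contradicts \eqref{mass}. So $\xi$ is periodic, which contradicts
Lemma~\ref{periodic}.
\end{proof}

Let now $\LL=(L_n)$ be an irreducible stratified bundle of rank $r$ on $Y$.

\begin{lemma}\label{closure}
The generic points of $\sN=\sN(\LL)$ are periodic, and $\sN$ is defined
over~$k_0$.
\end{lemma}

\begin{proof}
For all large $m$, $\sN$ is the closure of $\{[L_n],\ n\ge m\}$. So $\Phi$ is
defined on a dense open of $\sN$, and maps it to $\sN$ with dense image. Every
generic point of $\sN$ is then the image of a generic point, so $\Phi$ permutes
them. By Lemma~\ref{periodic}, the periodic closed points are dense in $\sN$.
They are defined over $k_0$, since by \eqref{zero} the fixed point scheme of an
iterate of $\Phi$ is unramified over $k_0$.
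\end{proof}

\begin{prop}\label{finite}
Let $Z\subset M(r,Y)$ be a constructible set, defined over $k_0$, without
periodic closed points. If $c(\LL)\le1$, or if $\LL$ is of Frobenius type, then
$[L_n]\in Z$ for only finitely many $n$.
\end{prop}

\begin{proof}
Assume first $c(\LL)\le 1$, and set $d=\dim\sN$. By Lemmas~\ref{periodic}
and~\ref{closure}, $Z$ contains no generic point of $\sN$. So the closure $Z'$
of $Z\cap\sN$ is defined over $k_0$ and has dimension $\le d-1$. Let $\xi_n$ be
the image of $[L_n]$ in the moduli scheme over $k_0$. As
$\Phi(\xi_{n+1})=\xi_n$, the transcendence degree of $\xi_n$ does not decrease
with $n$, so it is $\ge d-1$ for $n$ large. If moreover $[L_n]\in Z$, then
$\xi_n$ is one of the finitely many generic points of $Z'$. Should this happen
infinitely often, we would have $\xi_n=\xi_m\in Z$ for some $n<m$. Then $\xi_n$
is periodic, which contradicts Lemma~\ref{periodic} applied over $k_0$.

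Assume now that $\LL$ is of Frobenius type. By Proposition~\ref{rare}, the set
of $n$ with $[L_n]\in Z$ has density zero. So it suffices to show that it is
eventually periodic. For $0\le j<a$, the bundle $L_{an-j}$ is the fiber at
$t^{1/q^n}$ of the family $F^{j*}\sE$. We may assume $T$ affine. By
constructibility, it is enough to show that the set of $n$ for which a given
regular function on $T_k$ vanishes at $t^{1/q^n}$ is eventually periodic. After
raising to the power $q^n$, this condition reads
\[
\sum_i a_i^{q^n}c_i=0,
\]
with finitely many fixed $a_i,c_i\in k$. Choose a valuation of the field
$\bar\F_p(a_i,c_i)$ with residue field $\bar\F_p$. The $\bar\F_p$-span of the
$a_i$ has a basis $(b_j)$ with pairwise distinct valuations. The sum then takes
the form $\sum_j b_j^{q^n}c_j(n)$, where the $c_j(n)$ are periodic in $n$.
Restrict to an arithmetic progression on which they are constant. Either they
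are all zero, or for $n$ large the non-zero terms have pairwise distinct
valuations, and the sum does not vanish. This finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{Mainthm}~(a), and of (b) for irreducible
bundles}\label{sec:irr}

Let $\pi:Y\to X$ be as in Theorem~\ref{Mainthm}, and fix the rank $r$.

\begin{lemma}\label{unique}
There is a natural number $e$ with the following property. Let $G,G'$ be
bundles of rank $r$ on $X$ with $\pi^*G\cong\pi^*G'$, such that $F^{j*}G$ and
$F^{j*}G'$ are admissible for $0\le j\le e$. Then $F^{e*}G\cong F^{e*}G'$.
\end{lemma}

\begin{proof}
Let $Z\subset R(r,X)\times R(r,X)$ be the set of pairs whose underlying bundles
are not isomorphic, but become isomorphic on $Y$. By Lemma~\ref{etale}, it has
no periodic closed point. By Proposition~\ref{rare}, for some $e$ it contains
no segment of length $e+1$. If $F^{e*}G\not\cong F^{e*}G'$, then $(G,G')$, with
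any frames, starts such a segment.
\end{proof}

\begin{defn}
A bundle $E$ of rank $r$ on $Y$ is \emph{good} if $E\cong\pi^*G$ for a bundle
$G$ on $X$ such that $F^{j*}G$ is admissible for $0\le j\le e+1$. We denote by
$D$ the locus of the bundles which are not good, in $R(r,Y)$ as well as in
$M(r,Y)$.
\end{defn}

The set $D$ is constructible and defined over $k_0$. By Lemma~\ref{etale}, it
has no periodic closed point.

Let $\M=(E_n)$ be a stratified bundle of rank $r$ on $Y$. Whenever $E_{n+e}$ is
good, choose a bundle $H_{n+e}$ on $X$ as in the definition, and set
$G_n=F^{e*}H_{n+e}$. Then $G_n$ is admissible and $\pi^*G_n\cong E_n$. Applying
Lemma~\ref{unique} to $H_{n+e}$ and $F^*H_{n+e+1}$, we find
\begin{equation}\label{compat}
F^*G_{n+1}\cong G_n\qquad\text{if $E_{n+e}$ and $E_{n+e+1}$ are good.}
\end{equation}
By Proposition~\ref{rare} applied to $D\subset R(r,Y)$, the set of $n$ for
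which $E_n$ is not good has Banach density zero. If $G_n$ is not yet defined,
set $G_n=F^{(m-n)*}G_m$, where $m>n$ is the next index for which $E_{m+e}$ is
good. This proves Theorem~\ref{Mainthm}~(a).

\begin{prop}\label{criterion}
The stratified bundle $\M$ is the pull-back of a stratified bundle on $X$ if
and only if $E_n$ is good for all large $n$.
\end{prop}

\begin{proof}
The condition is necessary by Lemma~\ref{known}. Assume it holds. By
\eqref{compat}, the $G_n$ for $n$ large are the terms of a stratified bundle
$\G$ on $X$, the first terms being defined by Frobenius pull-back. Then
$\pi^*\G\cong\M$ by Lemma~\ref{known}.
\end{proof}

For $\M$ irreducible, Theorem~\ref{Mainthm}~(b) now follows from
Proposition~\ref{finite} applied to $D\subset M(r,Y)$.

\section{Proof of Theorem~\ref{Mainthm}~(b) for extensions}\label{sec:gen}

In view of Section~\ref{sec:irr}, it remains to prove the following statement,
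in which there is no assumption on the codimension.

\begin{prop}
If the irreducible subquotients of $\M$ are pull-backs of stratified bundles on
$X$, then so is $\M$.
\end{prop}

\begin{proof}
By assumption, $\M=(E_n)$ has a filtration with irreducible successive
quotients $\pi^*\G^1,\ldots,\pi^*\G^s$. The $\G^i=(G^i_n)$ are then
irreducible, say of rank $r_i$. Choose $n_0$ such that $E_n$ is admissible and
the $G^i_n$ are stable for $n\ge n_0$. Set
\[
P=R(r,Y)\times M(r_1,X)\times\cdots\times M(r_s,X).
\]
Let $A\subset P$ be the constructible set of the $(E,G^1,\ldots,G^s)$ such that
\begin{itemize}
\item[1)] $E$ has a filtration with successive quotients
$\pi^*G^1,\ldots,\pi^*G^s$;
\item[2)] $E$ is not the pull-back of a bundle on $X$ which has a filtration
with successive quotients $G^1,\ldots,G^s$.
\end{itemize}
At a periodic closed point of $P$ satisfying 1), all the bundles are \'etale
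trivializable. By Lemma~\ref{etale}, $E$ descends to $X$ together with its
filtration, and the quotients of the descended filtration are isomorphic to the
$G^i$. So $A$ has no periodic closed point.

The points $(E_n,G^1_n,\ldots,G^s_n)$, $n\ge n_0$, satisfy 1). By
Proposition~\ref{rare}, infinitely many of them lie outside of $A$. So for
infinitely many $n$, and then by Frobenius pull-back for all $n$, we have
$E_n\cong\pi^*H_n$, where $H_n$ is an iterated extension of the $G^i_n$. The
bundle $F^{j*}H_n$ is an iterated extension of the $G^i_{n-j}$, so it is
admissible for $j\le n-n_0$. Thus $E_n$ is good for $n\ge n_0+e+1$. We conclude
by Proposition~\ref{criterion}. This finishes the proof of
Theorem~\ref{Mainthm}.
\end{proof}

\section{Proof of Theorem~\ref{example}}

The aim of this section is to realize, by Frobenius pull-back of bundles on a
curve, the linear recurrence $t^i+(1-t)^i-1$. It vanishes when $i$ is a power
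of $p$, and is the classical counterexample to the Skolem--Mahler--Lech theorem
in characteristic $p$ (see \cite{Der07}). As in the example of Brenner and Kaid
\cite{BK08}, which rests on work of Monsky, we shall meet a family with a
strongly semistable member, but with no such member over $\bar\F_p$.

\medskip

Set $\Lambda=\F_p[t,t^{-1},(1-t)^{-1}]$, and define in $SL_4(\Lambda)$
\[
W={\rm diag}\big(t,\ 1-t,\ 1,\ t^{-1}(1-t)^{-1}\big),\qquad B=W^{-p^2}.
\]
By Whitehead's lemma we can write
\[
B=(1+r_1N_1)\cdots(1+r_JN_J),
\]
where $r_j\in\Lambda$ and the $N_j$ are off-diagonal matrix units. Inserting
factors $(1+N)(1-N)$, we may assume that every off-diagonal matrix unit occurs
with coefficient $r_j=1$. Let $\lambda$ be the linear form
$w\mapsto w_1+w_2+w_3$.

Let $s$ be the coordinate on $\PP^1$. Choose a power $Q>J$ of $p$ and distinct
elements $s_1,\ldots,s_J\in\F_Q^\times$. By interpolation, choose successively
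polynomials $f_j$ in $(s-s_j)^{-1}$ over $\F_Q$, of degree say $m_j$, such that
\begin{itemize}
\item $f_j(0)=1$, $f_j(\infty)=0$, and $f_j(s_i)=0$ for $i\neq j$;
\item $f_j$ vanishes at $s_i$ to order $\ge 2m_i$ for $i<j$.
\end{itemize}
Next choose $p^b\ge2\sum_jm_j$, and set $m=(Q-1)p^b$ and $h=s^m$. Then $h-1$
vanishes to order $p^b$ at each $s_j$. Finally choose $q=p^a$ with $q-1>2m$,
and set $\epsilon=m/(q-1)$. Thus
\begin{equation}\label{small}
\sum_j m_j/q<\epsilon<1/2 .
\end{equation}

Let $Y$ be the smooth projective curve with function field
\[
K=k(s)(u_1,\ldots,u_J,\nu),\qquad u_j-u_j^q=f_j,\qquad \nu^{q-1}=h .
\]
It is defined over $\bar\F_p$, and is a Galois cover of $\PP^1$, say with group
$\Gamma$. We normalize the valuations on $Y$ so that they extend those on
$\PP^1$, and we divide degrees by $|\Gamma|$. The function $u_j$ has valuation
$-m_j/q$ above $s_j$, and is regular elsewhere. The function $\nu$ has
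valuation $\epsilon$ above $0$, valuation $-\epsilon$ above $\infty$, and is a
unit elsewhere.

For $t\in k\setminus\{0,1\}$ and $v\in k^4\setminus\{0\}$, let $E(t,v)$ be the
subsheaf of the constant sheaf $K^4$ whose stalk at a closed point, with local
ring $\sO$, is
\[
\begin{cases}
(1+r_j(t)u_jN_j)\,\sO^4 & \text{above } s_j,\\
\sO^4+\nu^{-1}\sO v & \text{above } 0,\\
\{w\in\sO^4,\ \lambda(w)\in\nu^{-1}\sO\} & \text{above }\infty,\\
\sO^4 & \text{elsewhere.}
\end{cases}
\]
These are vector bundles of degree $0$, which form an algebraic family defined
over $\bar\F_p$. They are invariant under $\Gamma$, which translates the $u_j$
by constants and multiplies $\nu$ by constants. We write $v^{(q)}$ for the
vector of the $q$-th powers of the coordinates of $v$.

\begin{lemma}\label{stability}
If $\lambda(v)=0$, then $E(t,v)$ is not semistable. If $\lambda(v)\neq0$, then
$E(t,v)$ is semistable, and is a direct sum of $\Gamma$-conjugates of any of
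its stable subbundles.
\end{lemma}

\begin{proof}
Let $L$ be a $\Gamma$-invariant subbundle of rank $1$, $2$ or $3$. Its generic
fiber descends to $k(s)$, and defines a subbundle
$L_0\subset\sO_{\PP^1}^4$. As $N_j$ has rank $1$, the matrix $1+cN_j$ acts on
the exterior powers by a polynomial of degree $\le1$ in $c$. Hence
\[
\deg L\le\deg L_0+\epsilon+\sum_jm_j/q<\deg L_0+1
\]
by \eqref{small}. So $\deg L<0$, unless $L_0=S\otimes\sO_{\PP^1}$ for a
subspace $S\subset k^4$. In this case, computing the valuations of the
Pl\"ucker vector of $S$, we get
\[
\deg L=\epsilon(\alpha-\beta)-{\sum_j}'\,m_j/q .
\]
Here $\alpha=1$ if $v\in S$, $\beta=1$ if $\lambda(S)\ne0$, and they are $0$
otherwise. The sum is over the $j$ with $r_j(t)\neq0$ and
$N_jS\not\subset S$. It is not empty, since the off-diagonal matrix units have
no common invariant subspace other than $0$ and $k^4$.

If $\lambda(v)=0$, then $S=kv$ gives $\deg L>0$ by \eqref{small}. If
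$\lambda(v)\neq0$, then $\alpha\le\beta$, so $\deg L<0$ in all cases. As the
Harder--Narasimhan filtration is $\Gamma$-invariant, $E(t,v)$ is then
semistable. A stable subbundle has degree $0$ by our convention. The sum of its
conjugates is an invariant subbundle of degree $0$, so is equal to $E(t,v)$,
and it is the direct sum of some of these conjugates.
\end{proof}

\begin{lemma}\label{pullback}
If $\lambda(v)\neq0$, then $F^{a*}E(t,v)\cong E\big(t^q,(B(t)v)^{(q)}\big)$.
\end{lemma}

\begin{proof}
The bundle $F^{a*}E(t,v)\subset K^4$ has the same description as $E(t,v)$, with
$t,v,u_j,\nu$ replaced by $t'=t^q$, $v'=v^{(q)}$, $u_j^q$, $\nu^q$. Let $\Pi$
be the projector onto $kv'$ with kernel $\ker\lambda$. Set
\[
A_0=\big(1+r_1(t')f_1N_1\big)\cdots\big(1+r_J(t')f_JN_J\big),\qquad
A_1=1+(h-1)\Pi .
\]
We check on the stalks that $A_0A_1$ maps $F^{a*}E(t,v)$ onto $E(t',B(t')v')$.
Away from $0$, $\infty$ and the $s_j$, both matrices lie in $GL_4(\sO)$.

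Above $0$ and above $\infty$, the stalk of the source is
$\nu^{-q}\sO v'\oplus(\ker\lambda\otimes\sO)$. Since $h=\nu^{q-1}$, the matrix
$A_1$ maps it onto $\nu^{-1}\sO v'\oplus(\ker\lambda\otimes\sO)$. Above $0$, we
have $A_0\equiv B(t')$ modulo $s$, and $s\nu^{-1}\in\sO$. So $A_0$ maps this
lattice onto $\sO^4+\nu^{-1}\sO B(t')v'$. Above $\infty$, we have $A_0\equiv1$
modulo $s^{-1}$, and $s^{-1}\in\nu^{-1}\sO$. So $A_0$ preserves this lattice.

Above $s_j$, we use that if $u$ has a pole and $c\in k$, a matrix congruent to
$1$ modulo $u^{-2}$ preserves $(1+cuN_j)\sO^4$. The matrix $A_1$ and the
factors of $A_0$ of index $>j$ are congruent to $1$ to order $2m_j$. So they
preserve $(1+r_j(t')u_j^qN_j)\sO^4$. As $f_j+u_j^q=u_j$, the $j$-th factor maps
this lattice onto $(1+r_j(t')u_jN_j)\sO^4$. The factors of index $<j$ are
congruent to $1$ to order $1\ge2m_j/q$, so they preserve the latter.
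\end{proof}

For $r\le4$, let $Z_r\subset M(r,Y)$ be the set of the stable direct summands
of rank $r$ of the bundles $E(t,v)$ with
\begin{equation}\label{defZ}
\lambda(v)\neq0,\qquad\lambda(W(t)v)=0 .
\end{equation}
It is constructible and defined over $\bar\F_p$.

\begin{lemma}\label{none}
No $\bar\F_p$-point of $Z_r$ is strongly semistable. In particular $Z_r$ has no
periodic closed point.
\end{lemma}

\begin{proof}
An $\bar\F_p$-point of $Z_r$ is a summand of some $E(t,v)$, where $(t,v)$ is
defined over $\bar\F_p$ and satisfies \eqref{defZ}. If it is strongly
semistable, so is $E(t,v)$ by Lemma~\ref{stability}. The diagonal matrix $W(t)$
has finite order prime to $p$, so it is a positive power of $B(t)$. Hence there
is a smallest $j\ge1$ with $\lambda(B(t)^jv)=0$. By Lemma~\ref{pullback},
\[
F^{aj*}E(t,v)\cong E\big(t^{q^j},(B(t)^jv)^{(q^j)}\big),
\]
which is not semistable by Lemma~\ref{stability}. This proves the first
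assertion. Periodic closed points are strongly semistable and, as in
Lemma~\ref{closure}, defined over $\bar\F_p$.
\end{proof}

We now define the stratified bundle. Let $t\in k$ be transcendental over
$\F_p$. For $n\in\mathbb Z$, set
\[
t_n=t^{1/q^n},\qquad v_n=W(t_n)^{p^2n-1}(1,1,-1,0)^{\top}.
\]
Then $\lambda(v_n)=t_n^i+(1-t_n)^i-1$ with $i=p^2n-1$. This is not zero. Indeed,
as a function of $t_n$, it has a pole at $0$ if $i<0$, and otherwise $i\geq 3$
and its linear term is $-it_n\neq0$. By Lemma~\ref{pullback},
\[
F^{a*}E(t_{n+1},v_{n+1})\cong E(t_n,v_n)\qquad\text{for all }n\in\mathbb Z .
\]
So all these bundles are strongly semistable by Lemma~\ref{stability}, and
there is a stratified bundle $\M=(E_n)$ with $E_{an}=E(t_n,v_n)$. Let
$\LL=(L_n)$ be an irreducible subobject of $\M$, of rank $r$, and set $Z=Z_r$.
If $n$ is a power of $p$, then
\[
\lambda(W(t_n)v_n)=t_n^{p^2n}+(1-t_n)^{p^2n}-1=0 .
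\]
By Lemmas~\ref{known} and~\ref{stability}, we conclude that $[L_{an}]\in Z$
when $n$ is a large power of $p$.

It remains to compute $c(\LL)$. By Proposition~\ref{finite} and
Lemma~\ref{none}, $c(\LL)\ge2$. The $L_{an}$ are summands of members of the
three-parameter family $E(t,(x,y,-1,0)^\top)$, and the other terms are
Frobenius pull-backs of those. So $\dim\sN(\LL)\le3$. Finally, the points
$[L_{an}]\in Z$ are strongly semistable, so by Lemma~\ref{none} they are not
defined over $\bar\F_p$. Thus $c(\LL)\le2$. This finishes the proof.

\end{document}
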